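\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\gr}{gr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
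\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\git}{/\!\!/}

\begin{document}

\title[Sheaves of Harder--Narasimhan length 2]{Moduli Spaces of Unstable Sheaves:\\ A Direct Construction in Harder--Narasimhan Length 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jackson used non-reductive Geometric Invariant Theory to construct moduli spaces of $\tau$-stable sheaves of Harder--Narasimhan length 2 on a projective scheme, together with projective completions. We give a short proof of his theorem. The moduli space and a canonical completion are both obtained by projectivising the kernel of a single map of coherent sheaves. The non-reductive partial desingularisation procedure becomes a matrix calculation with the same map.
\end{abstract}

\maketitle

\section{Introduction}

Semistable sheaves on a projective scheme are classified by Simpson's moduli spaces \cite{Sim}. An unstable sheaf is assembled from semistable ones by its Harder--Narasimhan (HN) filtration, so what remains to be classified is the way in which the pieces are glued. When there are two pieces, Jackson \cite{Jac} has constructed the resulting moduli spaces by non-reductive Geometric Invariant Theory (GIT). In that case the gluing is a single extension class, which is a linear datum. We use this linearity to give a short proof of his theorem.

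\subsection{Unstable coherent sheaves}
A sheaf $F$ has \emph{HN type} $\tau=(P_1,P_2)$ if its HN filtration is an exact sequence
\begin{equation}\label{eq:HN}
0\to F_1\to F\to F_2\to 0
\end{equation}
with $F_i$ semistable of Hilbert polynomial $P_i$. It is \emph{$\tau$-stable} if, in addition, $F_1$ and $F_2$ are stable and $F\not\cong F_1\oplus F_2$. Write $M=M^{ss}_{P_1}\times M^{ss}_{P_2}$ for the product of the two Simpson spaces. We prove the following form of \cite[Theorem 1.2.1]{Jac}.

\begin{thm}\label{thm:main}
Fix a projective scheme $X$, an ample line bundle $\cO_X(1)$, an HN type $\tau=(P_1,P_2)$ and an integer $d\geq1$.
\begin{enumerate}
\item The $\tau$-stable sheaves $F$ with $\dim\End(F)=d$ have a quasi-projective coarse moduli space $M_{\tau,d}$.
\item The morphism $\gr\colon M_{\tau,d}\to M$, $F\mapsto(F_1,F_2)$, extends to a canonical projective completion. More precisely:
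\begin{enumerate}
\item there is such a completion $\overline M_{\tau,d}$, obtained without blowing up, which depends only on $(X,\cO_X(1),\tau,d)$;
\item the non-reductive partial desingularisation procedure \textup{(\S\ref{ss:procedure})} yields such a completion $\widehat M_{\tau,d}$. For given weights of the exceptional divisors in the linearisation, it is independent of the Quot schemes used.
\end{enumerate}
\item Suppose that $\tau$ is coprime, meaning that all semistable sheaves with Hilbert polynomial $P_1$ or $P_2$ are stable. Then $M_{\tau,d}$ classifies the indecomposable sheaves $F$ of type $\tau$ with $\dim\End(F)=d$.
\end{enumerate}
\end{thm}

The scheme $X$ may be singular or non-reduced, and $F$ need not be pure.

\subsection{The strategy}
Let $R\to M$ be Simpson's parameter scheme for pairs $(F_1,F_2)$.
\begin{enumerate}[label=\Roman*)]
\item A presentation of $F_2$ gives a map $\delta$ of coherent sheaves on $R$. At each point, the cokernel and kernel of $\delta$ are dual to $\Hom(F_2,F_1)$ and $\Ext^1(F_2,F_1)$.
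\item Restrict $\delta$ to the closed subscheme where $\dim\Hom(F_2,F_1)\geq d-1$, and only then take its kernel $E$. Where equality holds $\delta$ splits locally, so $E$ represents extensions in all families. Elsewhere $E$ is still coherent.
\item Hence $\PP(E)$ is projective over all of $R$. Taking invariants gives a projective scheme over $M$, in which $M_{\tau,d}$ is open.
\end{enumerate}

\subsection{Relation to previous work}
The proof in \cite{Jac} compares the HN stratification of a Quot scheme with its instability stratification. It then applies the $\widehat U$-theorem with blow-ups \cite{BDHK} and a non-reductive Hilbert--Mumford criterion. Qiao \cite{Q1,Q2} extended this method to non-reduced schemes. For pure sheaves he represented the \'etale sheafification of the moduli functor, and this is the form in which we prove (1). He also noted that it was unclear whether the completion depends on the GIT set-up \cite[\S2.2]{Q2}.

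The general theory has since been recast by Modin \cite{Mod} in terms of $\Theta$-strata, and simplified by Hamilton, Hoskins and Jackson \cite{HHJ}. The latter work relative to a base. Under a hypothesis on unipotent stabilisers, they build the unipotent quotient from slices, take a reductive quotient, and identify the semistable locus by a Hilbert--Mumford criterion. Our proof uses no instability stratification, no version of the $\widehat U$-theorem and no Hilbert--Mumford calculation. Parts (1), (2a) and (3) involve no unipotent group at all, and for (2a) the locus where the stabilisers jump needs no separate treatment.

The closest work in method is that of Brambila-Paz, Mata and Nitsure \cite{BMN} on rank two bundles over a smooth curve. They combine a Fitting stratification with Lange's universal extensions \cite{Lan}. Brambila-Paz and R\'ios Sierra \cite{BR} treat coprime types on curves. The idea of projectivising $\Ext^1$ over a stratum comes from these papers. What we add is the kernel $E$, which requires neither smoothness, nor universal sheaves on $M$, nor constancy of $\dim\Ext^1$, and which also supplies the completion. Other borrowed arguments are credited where they occur.

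\subsection{Plan of the paper}
In \S\ref{s:ss} we state the classical results on which we rely. In \S\ref{s:blowup} we carry out the blow-up process; that section is needed only for (2b). In \S\ref{s:main} we construct $E$ and prove the theorem.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic zero, schemes are of finite type over $k$, and points are closed. A \emph{family} over $T$ is a $T$-flat coherent sheaf on $X\times T$, and $p\colon X\times T\to T$ is the projection. A subscript $T$ denotes pull-back. We put $\VV(E)=\Spec\Sym E$ and $\PP(E)=\Proj\Sym E$.

As in \cite{Jac}, an HN type satisfies either $\deg P_1<\deg P_2$, or $\deg P_1=\deg P_2$ and $p_1>p_2$ for the reduced Hilbert polynomials. Semistable sheaves are pure, so in both cases $\Hom(F_1,F_2)=0$. Stable sheaves have only scalar endomorphisms \cite[\S1.2]{HL}.

\section{Moduli of Semistable Sheaves and Reductive Quotients}\label{s:ss}

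\subsection{Recap of classical results}
Take $n\gg0$, and put $r_i=P_i(n)$ and $V_i=k^{r_i}$. A \emph{frame} of a family $F_i$ over $T$ is an isomorphism $V_i\otimes\cO_T\cong p_*F_i(n)$.

\begin{thm}[Simpson {\cite[\S1]{Sim}}; see {\cite[\S4.3]{HL}}]\label{thm:simpson}
For every semistable $F_i$ with Hilbert polynomial $P_i$, the sheaf $F_i(n)$ is globally generated and has no higher cohomology. Framed families of such sheaves are represented by an open subscheme $R_i\subset\Quot(V_i\otimes\cO_X(-n),P_i)$. The projective scheme $M^{ss}_{P_i}$ is a good quotient of $R_i$ by $\PGL(V_i)$, and the closed orbits are those of polystable sheaves. The stable locus is the preimage of an open set $M^s_{P_i}$, over which the quotient is an \'etale locally trivial principal bundle.
\end{thm}

Put $R=R_1\times R_2$ and $M^s=M^s_{P_1}\times M^s_{P_2}$, and let
\[
\Gamma=\GL(V_1)\times\GL(V_2),\qquad G=\PGL(V_1)\times\PGL(V_2).
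\]
Let $\pi\colon R\to M$ be the quotient map and $R^s=\pi^{-1}(M^s)$. The universal families $\cF_1,\cF_2$ over $R$ are $\Gamma$-equivariant, and a central element $(a_1,a_2)$ acts on $\cF_i$ by $a_i$.

\begin{thm}[Grothendieck {\cite[7.7.8--7.7.9]{EGA}}; see {\cite[(1.1)]{AK}}]\label{thm:groth}
Let $K$ be a coherent sheaf on $X\times S$ and $F$ a family over $S$. There is a coherent sheaf $H(K,F)$ on $S$ with
\[
\Hom(K_T,F_T\otimes p^*L)=\Hom(H(K,F)_T,L),
\]
naturally in $T\to S$ and in the quasi-coherent sheaf $L$ on $T$.
\end{thm}

In particular, the fibre of $H(K,F)$ at $s$ is dual to $\Hom(K_s,F_s)$. We use two further standard facts.
\begin{itemize}
\item The Fitting ideals of a coherent sheaf $H$ commute with base change, and $\Fit_{m-1}H$ cuts out the locus where the fibres have dimension at least $m$. The sheaf $H$ is locally free of rank $m$ if and only if $\Fit_{m-1}H=0$ and $\Fit_mH=\cO$ \cite[\S20.2]{Eis}. Here $\Fit_{-1}H=0$.
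\item (Kempf's lemma.) A $G$-linearised line bundle on $R$ is pulled back from $M$ if, at each point with closed orbit, the stabiliser acts trivially on the fibre \cite[Theorem 4.2.15]{HL}, \cite[Theorem 10.3]{Alp}.
\end{itemize}

\subsection{Quotients over $M$}
Let $f\colon Q\to R$ be a projective $G$-equivariant morphism. Let $\cL$ be an $f$-ample $\Gamma$-linearised line bundle on which the centre acts by $a_2/a_1$. With $\lambda_{i,n}=\det p_*\cF_i(n)$, the centre acts trivially on
\[
\cL_n=\cL^{r_1r_2}\otimes f^*\big(\lambda_{1,n}^{r_2}\otimes\lambda_{2,n}^{-r_1}\big).
\]
We may therefore form the usual relative quotient (see \cite{HHJ} for its history)
\[
Q\git G=\Proj_M(\pi_*\cB)^G,\qquad\text{where }\cB=\bigoplus_{j\geq0}f_*\cL_n^j.
\]

The stack $[R/\Gamma]$ is the stack of pairs $(F_1,F_2)$ of semistable sheaves, so it does not depend on $n$. Call an equivariant object over $R$ \emph{intrinsic} if the corresponding object over this stack is independent of $n$, up to canonical isomorphism. Stacks are used only to compare different values of $n$.

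\begin{lem}\label{lem:quot}
The scheme $Q\git G$ is projective, and $Q|_{R^s}$ is a principal $G$-bundle over $(Q\git G)|_{M^s}$. If $(Q,\cL)$ is intrinsic, then $Q\git G\to M$ is independent of $n$.
\end{lem}

\begin{proof}
The algebra $\cB$ is of finite type with coherent graded pieces. As $\pi$ is a good quotient by a reductive group, Hilbert's finiteness theorem gives the same for $(\pi_*\cB)^G$. So $Q\git G$ is projective over $M$, hence over $k$. Over $M^s$, descent along the principal bundle $\pi$ gives $\cB=\pi^*(\pi_*\cB)^G$. Thus $Q|_{R^s}=R^s\times_M(Q\git G)$.

Invariant sections are sections over $[Q/\Gamma]$. So if $(Q,\cL)$ is intrinsic, $n$ enters only through the $\lambda_{i,n}$. Let $n'$ be another choice, and consider $\lambda_{i,n}^{P_i(n')}\otimes\lambda_{i,n'}^{-P_i(n)}$ at a polystable sheaf $F_i=\bigoplus_\alpha S_\alpha^{\oplus m_\alpha}$, with the $S_\alpha$ stable and distinct. An automorphism $(g_\alpha)\in\prod\GL_{m_\alpha}$ acts on the fibre by
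\[
\prod_\alpha\det(g_\alpha)^{P(S_\alpha,n)P_i(n')-P(S_\alpha,n')P_i(n)}.
\]
This is $1$, because the Hilbert polynomial $P(S_\alpha)$ is proportional to $P_i$. By Kempf's lemma, suitable positive powers of $\cL_n$ and $\cL_{n'}$ differ by a line bundle from $M$. They therefore give the same relative $\Proj$.
\end{proof}

\section{The Blow-up Process for Cones}\label{s:blowup}

\subsection{The procedure}\label{ss:procedure}
Let $U$ be a finite-dimensional vector space, regarded as an additive group. Only actions of the following kind will occur (compare \cite[\S1]{BF}).

\begin{defn}
A \emph{$U$-cone} over $S$ is a scheme $Y=\Spec_SA$ with an action of $U$ over $S$, where $A$ is a graded algebra generated over $A_0=\cO_S$ by a coherent sheaf $A_1$, and
\[
u^*x=x+\langle\delta(x),u\rangle\qquad(u\in U,\ x\in A_1)
\]
for some $\cO_S$-linear map $\delta\colon A_1\to U^*\otimes\cO_S$.
\end{defn}

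The grading extends the action to $\widehat U=U\rtimes\Gm$. In the language of non-reductive GIT, the zero section $S$ is the minimal weight space and $Y$ is its basin of attraction. The $U$-stabiliser of a point over $z\in S$ is dual to the fibre of $\coker\delta$ at $z$.

Suppose that all $U$-stabilisers have dimension at most $m$. One step of the partial desingularisation procedure of \cite{BDHK}, in the form used in \cite[\S3.3]{Jac}, is as follows.

\begin{quote}
\emph{Step $m$.} Let $S'\subset S$ be the locus of $m$-dimensional stabilisers, with ideal $I=\Fit_{m-1}(\coker\delta)$. Blow up $Y$ along $US'$, the scheme-theoretic image of $U\times S'$. Keep the basin of the new minimal weight space. This is the open set on which the exceptional ideal is generated by the weight zero equations of the centre, that is, by $I$.
\end{quote}

Once the stabiliser dimension is constant, one removes the $U$-sweep of the zero section and divides by $\widehat U$. Finally one takes the GIT quotient by any residual reductive group, with the linearisation perturbed by the exceptional divisors.

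\begin{rmk}
The centres are described in \cite{Jac} as sets. Following Qiao \cite{Q1}, we use Fitting ideals for their scheme structure. With the reduced structure a step need not lower the stabiliser dimension, as the action $u\cdot(z,y)=(z,y+uz^2)$ shows.
\end{rmk}

\subsection{Carrying out the procedure}
The calculation below is the one familiar from complete collineations \cite{Vai}, combined with the usual slice argument for additive groups.

\begin{prop}\label{prop:blowup}
Let $Y$ be a $U$-cone over $S$ with $\Fit_{h-1}(\coker\delta)=0$. Steps $m=\dim U,\dots,h+1$ produce a $U$-cone $\widehat Y=\Spec\widehat A$ over an iterated blow-up $\widehat S$ of $S$, all of whose stabilisers have dimension $h$. Nothing changes over the open set where the stabilisers already had dimension $h$. The algebra $\widehat A^U$ is generated by $\ker\widehat\delta$, and the projective $S$-scheme $\Proj_{\widehat S}\widehat A^U$ is a geometric quotient of $\widehat Y\setminus U\widehat S$ by $\widehat U$.
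\end{prop}

\begin{proof}
Suppose that all stabilisers have dimension at most $m$, and put $s=\dim U-m$. Locally on $S$, choose $x_1,\dots,x_s\in A_1$ whose images under $\delta$ are part of a basis of $U^*\otimes\cO_S$. Let $W'$ be the span of the other $m$ basis vectors. Let $N'=\delta^{-1}(W')$, and let $A'$ be the $\cO_S$-algebra it generates. Then $A_1=N'\oplus\bigoplus_i\cO_Sx_i$, so
\[
A=A'[x_1,\dots,x_s].
\]
This is a polynomial ring. Indeed, the first $s$ vectors of the dual basis of $U\otimes\cO_S$ act as $A'$-linear derivations $\partial/\partial x_i$, and in characteristic zero this excludes any relation. The ideal $I=\Fit_{m-1}(\coker\delta)$ is generated by the coordinates of the elements of $\delta(N')\subset W'$.

Suppose that $m>h$. Pull-back along $U\times S'\to Y$ kills $I$ and $N'$, and sends the $x_i$ to independent linear forms. So $US'$ has ideal $J=(I,N')$. The open set retained in Step $m$ is covered by the spectra of the rings
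\[
A[J/e]=\cO_S[I/e]\,[x_1,\dots,x_s,N'/e]\subset A[1/e],\qquad e\in I.
\]
These rings are generated in degree one over the charts $\cO_S[I/e]$ of $\Bl_IS$. For $y\in N'$, the element $\delta(y/e)=\delta(y)/e$ has its coordinates in $I/e$, so we obtain a $U$-cone over $\Bl_IS$. As $y$ varies these coordinates generate the unit ideal, so all stabilisers now have dimension at most $m-1$. The ideal $\Fit_{h-1}$ is still zero, since it vanishes after inverting the non-zero-divisor $e$. Nothing changes where $I=\cO_S$. By descending induction we reach $m=h$.

When $m=h$ we have $I=0$, so $N'=\ker\delta$. Thus $U$ fixes $A'$ and acts on the coordinates $x_i$ through all translations. Hence $A^U=A'$, the projection $Y\to\Spec A'$ is a geometric $U$-quotient, and $US$ is the preimage of the zero section. Removing it and dividing by $\Gm$ gives $\Proj A'$.
\end{proof}

\section{Moduli of $\tau$-stable Sheaves}\label{s:main}

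\subsection{On $\tau$-stable sheaves and their families}
We begin with a well-known observation (compare \cite[\S3]{BMN} and \cite[\S7.2]{Jac}).

\begin{lem}\label{lem:end}
Let $F$ have type $\tau$, with $F_1$ and $F_2$ stable. The following are equivalent: $F$ is indecomposable; $F$ is $\tau$-stable; the sequence \eqref{eq:HN} does not split. When they hold, $\End(F)=k\oplus\Hom(F_2,F_1)$.
\end{lem}

\begin{proof}
Each condition clearly implies the next. Suppose that the class $\xi$ of \eqref{eq:HN} is non-zero. As $\Hom(F_1,F_2)=0$, an endomorphism $\varphi$ of $F$ preserves $F_1$. It induces scalars $a_i$ on $F_i$, and $a_1\xi=a_2\xi$. So $a_1=a_2$, and $\varphi-a_1\id$ factors as $F\to F_2\to F_1\to F$. This gives the formula. The summand $\Hom(F_2,F_1)$ is an ideal of square zero, so $\End(F)$ is local and $F$ is indecomposable.
\end{proof}

\begin{defn}[compare \cite{BMN,Q2}]\label{def:family}
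A \emph{$(\tau,d)$-family} over $T$ is a family $F$ whose fibres are $\tau$-stable with $\dim\End(F_t)=d$, such that
\begin{enumerate}[label=(\roman*)]
\item there is an exact sequence of families $0\to F_1\to F\to F_2\to0$ which restricts to the HN filtration on each fibre;
\item $H(F_2,F_1)$ is locally free, necessarily of rank $d-1$ by Lemma \ref{lem:end}.
\end{enumerate}
The moduli functor sends $T$ to the set of isomorphism classes of such families.
\end{defn}

Conditions (i) and (ii) serve only to fix the nilpotent structure of the moduli space. This is shown by the next lemma, whose argument is Nitsure's \cite{Nit}.

\begin{lem}\label{lem:family}
The sequence in \textup{(i)} is unique. If $T$ is reduced, \textup{(i)} and \textup{(ii)} hold automatically.
\end{lem}

\begin{proof}
Given a second sequence with ends $F_1',F_2'$, the sheaf $H(F_1,F_2')$ has zero fibres. So $\Hom(F_1,F_2')=0$ and $F_1\subset F_1'$. Equality follows by symmetry.

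A subsheaf of $F_t$ with Hilbert polynomial $P_1$ has zero image in $(F_t)_2$. If $\deg P_1<\deg P_2$ this follows from purity. Otherwise a non-zero image would, by semistability of the two factors, make the reduced Hilbert polynomial of the subsheaf smaller than $p_1$. The subsheaf is therefore $(F_t)_1$. Hence each fibre of the proper morphism $\Quot_{X\times T/T}(F,P_2)\to T$ is a single point, with tangent space $\Hom((F_t)_1,(F_t)_2)=0$. This morphism is thus a surjective closed immersion, and an isomorphism if $T$ is reduced. That gives (i). For (ii), a coherent sheaf of constant fibre dimension on a reduced scheme is locally free.
\end{proof}

\subsection{Extensions as a kernel}
On $X\times R$ we have the universal presentation
\[
0\to K\to V_2\otimes\cO(-n)\to\cF_2\to0,
\]
which stays exact after any base change because $\cF_2$ is flat. Put $U=\Hom(V_2,V_1)$. Applying $H(-,\cF_1)$ to the first arrow gives a $\Gamma$-equivariant map of coherent sheaves on $R$,
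\[
\delta\colon N=H(K,\cF_1)\longrightarrow W=H(V_2\otimes\cO(-n),\cF_1)=U^*\otimes\cO_R.
\]

\begin{prop}\label{prop:ext}
We have $\coker\delta=H(\cF_2,\cF_1)$. Let $T$ be affine, let $T\to R$ correspond to the framed pair $(F_1,F_2)$, and let $L$ be an $\cO(T)$-module. There is a natural map
\[
\theta\colon\Ext^1(F_2,F_1\otimes p^*L)\longrightarrow\Hom(\ker(\delta_T),L).
\]
It is bijective if $L$ is injective, or if $\coker(\delta_T)$ is locally free. In the second case $\ker(\delta_T)$ and $\theta$ are compatible with every base change.
\end{prop}

\begin{proof}
By Theorem \ref{thm:simpson} and cohomology and base change, $H^1(X\times T,F_1(n)\otimes p^*L)=0$. So applying $\Hom(-,F_1\otimes p^*L)$ to the presentation gives an exact sequence
\begin{equation}\label{eq:four}
0\to\Hom(F_2,F_1\otimes p^*L)\to\Hom(W_T,L)\to\Hom(N_T,L)\to\Ext^1(F_2,F_1\otimes p^*L)\to0.
\end{equation}
The map onto $\Ext^1$ is push-out of the presentation, which commutes with pull-back. The first three terms identify $\coker\delta$. Restriction from $N_T$ to $\ker(\delta_T)$ defines $\theta$, and $\theta$ is bijective whenever $\Hom(-,L)$ preserves the exactness of
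\[
0\to\ker(\delta_T)\to N_T\to W_T.
\]
This is so if $L$ is injective. If $\coker(\delta_T)$ is locally free, the image of $\delta_T$ is a direct summand of $W_T$. It is then projective, so $\ker(\delta_T)$ is a direct summand of $N_T$. The sequence is thus split, and remains exact under $\Hom(-,L)$ and under base change.
\end{proof}

\begin{defn}
Let $Z\subset R$ be the closed subscheme defined by $\Fit_{d-2}H(\cF_2,\cF_1)$, and put
\[
E=\ker(\delta_Z\colon N_Z\to W_Z).
\]
Let $Z^\circ\subset Z$ be the open subscheme where $F_1,F_2$ are stable and $\dim\Hom(F_2,F_1)=d-1$.
\end{defn}

A morphism $T\to R^s$ factors through $Z^\circ$ exactly when $H(F_2,F_1)$ is locally free of rank $d-1$. The sheaf $E$ is coherent and $\Gamma$-equivariant, and the centre acts on $N$, $W$ and $E$ by $a_2/a_1$.

\subsection{Proof of the main theorem}
Apply Lemma \ref{lem:quot} to $Q=\PP(E)$ and $\cL=\cO(1)$. The invariant open set $\PP(E)|_{Z^\circ}$ lies over $R^s$, so it is a principal $G$-bundle over an open subscheme
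\[
M_{\tau,d}\subset\PP(E)\git G.
\]
In particular $M_{\tau,d}$ is quasi-projective. Let $\overline M_{\tau,d}$ be its scheme-theoretic closure.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part (1).} Let $C$ be the complement of the zero section in $\VV(E)|_{Z^\circ}$, and let $T$ be affine. By Proposition \ref{prop:ext} with $L=\cO_T$, a point of $C(T)$ is a framed pair $(F_1,F_2)\in Z^\circ(T)$ together with a class in $\Ext^1(F_2,F_1)$ that is non-zero on every fibre. By Lemmas \ref{lem:end} and \ref{lem:family}, this is the same as an isomorphism class of $(\tau,d)$-families equipped with frames of $F_1$ and $F_2$. The group $\Gamma$ acts by changing the frames, and frames exist Zariski locally. So the moduli functor has the same \'etale sheafification as $T\mapsto C(T)/\Gamma(T)$.

Now consider
\[
C\longrightarrow\PP(E)|_{Z^\circ}\longrightarrow M_{\tau,d}.
\]
The first map is a principal bundle for the central subgroup $\Gm=\{(a,1)\}$ of $\Gamma$, and the second is a principal $G$-bundle. So the composite is $\Gamma$-invariant and has sections \'etale locally, and two points of $C(T)$ with the same image differ \'etale locally by an element of $\Gamma$. Thus $M_{\tau,d}$ represents the sheafification of the moduli functor. Schemes are \'etale sheaves, and sheafification does not change $k$-points, so $M_{\tau,d}$ is a coarse moduli space.

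\medskip\noindent\emph{Part (2a).} By construction $\overline M_{\tau,d}$ is a projective completion, and its morphism to $M$ restricts to $\gr$. The only choice made was that of $n$. Since $H(\cF_2,\cF_1)$ is intrinsic, so are $Z$ and $Z^\circ$. By Lemma \ref{lem:quot}, it remains to show that $E$ is intrinsic.

Let $T$ be an affine scheme, smooth over $[Z/\Gamma]$, on which frames exist for two given values of $n$. By flatness $E_T=\ker(\delta_T)$, so
\[
\Hom(E_T,L)=\Ext^1(F_2,F_1\otimes p^*L)\qquad\text{for all injective }L.
\]
The right side does not involve $n$. By injective resolutions and Yoneda's lemma, a module is determined by the functor it represents on injectives. So there is a unique isomorphism between the two versions of $E_T$ that commutes with $\theta$. These isomorphisms are compatible with smooth maps $T'\to T$ of affine schemes: an injective $\cO(T')$-module is injective over $\cO(T)$, and gives the same sequence \eqref{eq:four} over either ring. Hence they glue over $[Z/\Gamma]$.

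\medskip\noindent\emph{Part (2b).} Let $Y=\VV(N_Z)$, which $\delta_Z$ makes a $\Gamma$-equivariant $U$-cone over $Z$. A point of $Y$ is a framed pair in $Z$ with a map $K\to F_1$. By push-out, this is the same as a quotient $(V_1\oplus V_2)\otimes\cO_X(-n)\to F$ inducing the given framed subsheaf $F_1$ and framed quotient $F_2$. So $Y$ is the locus in the parameter space $Y^{ss}_\tau$ of \cite{Jac} where the $U$-stabilisers have dimension at least $d-1$, with its action of the parabolic group $U\rtimes\Gamma$.

Apply Proposition \ref{prop:blowup} with $S=Z$ and $h=d-1$. Every step is $\Gamma$-equivariant, so the $\widehat U$-quotient $\widehat Q=\Proj\widehat A^U$ is a projective $G$-scheme over $R$. Over $Z^\circ$ nothing is blown up and $E$ is locally a summand of $N_Z$, so there $\widehat A^U=\Sym E$ and $\widehat Q=\PP(E)$. Let $\cO(-D_m)$ be the pull-back to $\widehat Q$ of the exceptional line bundle of $\Bl_IS$ in Step $m$, and put
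\[
\cL=\cO(1)\otimes\cO\Big(-\sum_m c_mD_m\Big).
\]
The procedure chooses the weights $c_m$ successively so that $\cL$ is ample over $R$, and any weights with this property will do. By Lemma \ref{lem:quot}, $\widehat Q\git G$ is a projective scheme over $M$ containing $M_{\tau,d}$ as an open subscheme. The closure $\widehat M_{\tau,d}$ of that subscheme is a completion to which $\gr$ extends.

It remains to check that $(\widehat Q,\cL)$ is intrinsic. By \eqref{eq:four}, $[Y/(U\rtimes\Gamma)]$ is the stack of extensions \eqref{eq:HN} with $(F_1,F_2)\in[Z/\Gamma]$, and its zero section is the direct sum. Neither depends on $n$. Each step depends only on the morphism $[Y/(U\rtimes\Gamma)]\to[S/\Gamma]$ and its zero section $\sigma$:
\begin{itemize}
\item the relative automorphism group of $\sigma$ is $\VV(\coker\delta)$, whose conormal sheaf along the identity is $\coker\delta$, and this determines $I$;
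\item the centre is the image of $\sigma$ restricted to the vanishing locus of $I$;
\item the retained open set is determined by $I$, and the new zero section is the unique lift of $\sigma$.
\end{itemize}
These constructions, like blowing up, commute with smooth base change. Finally, $\widehat A^U$ is the direct image of the structure sheaf under the last of these morphisms, graded by the scalar automorphisms of $F_1$. So $(\widehat Q,\cL)$ is intrinsic, and Lemma \ref{lem:quot} gives independence of $n$.

\medskip\noindent\emph{Part (3).} If $\tau$ is coprime, every sheaf of type $\tau$ has stable factors. By Lemma \ref{lem:end}, it is then $\tau$-stable if and only if it is indecomposable.
\end{proof}

\begin{rmk}
In \cite{Jac} the procedure is run on a projective closure of $Y$, and the linearisation has a further, dominant, factor coming from Simpson's polarisation. That factor makes the points not lying over $R$ unstable, and over $R$ a power of it is pulled back from $M$. We have accordingly worked over $R$ from the start and taken $\Proj$ relative to $M$. The proof of (2b) also exhibits $M_{\tau,d}$ as the geometric quotient of $(Y\setminus UZ)|_{Z^\circ}$ by the parabolic group, which is how it is defined in \cite{Jac}. If one works only with reduced schemes, Lemma \ref{lem:family} shows that $(M_{\tau,d})_{\mathrm{red}}$ is a coarse moduli space for all flat families with the prescribed fibres.
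\end{rmk}

Line bundles on a smooth connected curve are stable, so part (3) contains the case from which the method originates.

\begin{cor}[\cite{BMN}]
If $\tau$ is the type of an unstable rank two bundle on a smooth connected projective curve, then $M_{\tau,d}$ is a quasi-projective coarse moduli space for the indecomposable bundles $F$ of type $\tau$ with $\dim\End(F)=d$.
\end{cor}

\begin{thebibliography}{BDHK}

\bibitem[Alp]{Alp} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AK]{AK} A.~Altman and S.~Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem[BDHK]{BDHK} G.~B\'erczi, B.~Doran, T.~Hawes and F.~Kirwan, \emph{Projective completions of graded unipotent quotients}, arXiv:1607.04181.

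\bibitem[BMN]{BMN} L.~Brambila-Paz, O.~Mata and N.~Nitsure, \emph{Moduli stacks and moduli schemes for rank 2 unstable bundles}, arXiv:0911.2301.

\bibitem[BR]{BR} L.~Brambila-Paz and R.~R\'ios Sierra, \emph{Moduli of unstable bundles of HN-length two with fixed algebra of endomorphisms}, arXiv:2203.08986.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963), 5--91.

\bibitem[HHJ]{HHJ} E.~Hamilton, V.~Hoskins and J.~Jackson, \emph{Relative Geometric Invariant Theory: reductive and non-reductive}, arXiv:2609.05942.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Jac]{Jac} J.~Jackson, \emph{Moduli spaces of unstable objects: sheaves of Harder--Narasimhan length 2}, arXiv:2111.07428.

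\bibitem[Lan]{Lan} H.~Lange, \emph{Universal families of extensions}, J. Algebra \textbf{83} (1983), 101--112.

\bibitem[Mod]{Mod} L.~Modin, \emph{Moduli spaces for $\Theta$-strata and non-reductive quotients}, arXiv:2505.22812.

\bibitem[Nit]{Nit} N.~Nitsure, \emph{Schematic Harder--Narasimhan stratification}, arXiv:0909.0891.

\bibitem[Q1]{Q1} Y.~Qiao, \emph{GIT for $\hat U$-actions on algebraic $\mathbb C$-schemes}, arXiv:2204.13884.

\bibitem[Q2]{Q2} Y.~Qiao, \emph{A GIT construction of moduli spaces of sheaves of length 2}, arXiv:2212.08303.

\bibitem[Sim]{Sim} C.~Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\bibitem[Vai]{Vai} I.~Vainsencher, \emph{Complete collineations and blowing up determinantal ideals}, Math. Ann. \textbf{267} (1984), 417--432.

\end{thebibliography}

\end{document}
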